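# Distribution of eigenvalues of asymmetrically diluted Hopfield matrices at arbitrary dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the limiting eigenvalue distribution of $N\times N$ Hopfield matrices with $p=\alpha N$ patterns in which each coupling is kept independently with probability $\gamma$. The mean connectivity $\gamma N$ may diverge arbitrarily slowly, and its divergence is necessary. For $\gamma\to0$ the distribution is uniform in a circle. For fixed $\alpha$ and $\gamma$ it is not the elliptic law that had been expected. Without self-couplings we obtain the density and the boundary in closed form, and find that the support breaks into two pieces when $\alpha<\gamma\,[\gamma^{1/3}+(1-\gamma)^{1/3}]^{-3}$. For these matrices we also prove, at every diverging connectivity, that no eigenvalue remains outside the support.

---

The spectra of asymmetric random matrices govern the linear stability of neural networks and of other disordered systems with non-reciprocal interactions. Ensembles with independent entries, or independent pairs of entries, are now well understood. Sommers *et al.* [1] derived the elliptic law for Gaussian matrices, and Tao and Vu [2] proved the circular law for identically distributed entries of finite variance. Rudelson and Tikhomirov [3] showed that the circular law survives dilution whenever the mean connectivity diverges, and Sah, Sahasrabudhe and Sawhney [4] found a simpler proof. Unequal variances were treated by Cook *et al.* [5] for dense matrices, and recently by Han and Song [6] for sparse profiles with atomless entries and a diagonal mean. Eigenvalues outside the limiting support have been studied for dense matrices with a mean of full rank [7] and, by the characteristic polynomial method of [8], for sparse matrices with a mean of bounded rank [9].

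Asymmetrically diluted Hopfield matrices [10] are not covered by these results. Their entries are dependent. Once the patterns are fixed, the entries are discrete, have unequal variances, and have a mean of extensive rank. Stariolo, Curado and Tamarit [11] studied this ensemble by a saddle-point calculation, assuming that the disorder average commutes with a logarithm. To first order in $\gamma$ they obtained a uniform density in a circle of radius $\sqrt{\alpha\gamma}$. They left general $\gamma$ open and expected the circle to become an ellipse.

In this paper we solve the problem for general $\gamma$. The matrices are

$$
J_{ij}=\frac{c_{ij}}{N}\sum_{\mu=1}^{p}\xi_i^\mu\xi_j^\mu\quad(i\ne j),\qquad J_{ii}=\kappa\,c_{ii}\,\frac pN .\tag{1}
$$

The $\xi_i^\mu=\pm1$ are uniform signs, the $c_{ij}\in\{0,1\}$ have mean $\gamma$, and all are independent. The choice $\kappa=1$ is the ensemble as written in [11], and $\kappa=0$ is the usual network without self-couplings. We put

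$$
\alpha=p/N,\qquad d=\gamma N,\qquad t=1-\gamma,\qquad b=\sqrt{\gamma/\alpha},\qquad M=J/\sqrt{\alpha\gamma}.
$$

The parameters may depend on $N$, subject only to the following assumption.

**(H)** *$p\to\infty$ and $d\to\infty$; $\gamma$ converges in $[0,1]$; $\alpha$ converges in $[0,\infty]$, to a finite limit if $\kappa=1$.*

In formulas for limiting objects, $\alpha,\gamma,t,b$ denote the limits. Theorem 1 gives the limiting distribution under (H), and Eqs. (12)–(14) make it explicit. Theorem 2 shows that for $\kappa=0$ and $0<\alpha<\infty$ the whole spectrum converges to the support.

Throughout, $c,C$ are positive constants independent of $N$, and $N$ is large. "With high probability" means with probability tending to one. The singular values of a matrix are $s_1\ge s_2\ge\cdots$, and $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm.

We use the electrostatic formulation of [1, 11]. For $\omega=x+iy$ and $Y=M-\omega$, the eigenvalue distribution $\rho_N$ of $M$ has the potential

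$$
\Phi_N(\omega)=-\frac2N\ln|\det Y|=-\frac2N\sum_{j}\ln s_j(Y),\qquad \nabla^2\Phi_N=-4\pi\rho_N .\tag{2}
$$

We have $\mathbb E\|M\|_{HS}^2\le(1+\kappa\alpha)N$. Under such a bound, $\rho_N$ converges weakly in probability to a compactly supported bounded density as soon as $\Phi_N(\omega)$ converges in probability to its potential for almost every $\omega$ [2, Theorem 2.1]. We shall find the limiting distribution of the $s_j(Y)$ and then show that the smallest ones do not contribute to (2). Until Theorem 1 we fix $\omega\neq0$ and assume that the limit of $t$ is positive.

Let $\Xi$ be the $N\times p$ matrix with rows $\xi_i$. Put $w_{ij}=\xi_i\cdot\xi_j/\sqrt p$ for $i\ne j$, and $w_{ii}=0$. Following Sompolinsky's view of dilution as added noise [12], we write

$$
M=A+X,\qquad A=\frac bN\,\Xi\Xi^T-\alpha b+\frac\kappa b\,\mathrm{diag}(c_{ii}),\qquad X_{ij}=\frac{(c_{ij}-\gamma)\,w_{ij}}{\sqrt d}.\tag{3}
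$$

The eigenvalue distribution of the symmetric matrix $A$ converges in probability to a compactly supported law $\nu$. For $\alpha,\gamma>0$, its transform $g(\omega)=\int(\omega-\lambda)^{-1}d\nu(\lambda)$ is the solution, behaving as $1/\omega$ at infinity, of

$$
g=\frac{1-\kappa\gamma}{u}+\frac{\kappa\gamma}{u-1/b},\qquad u=\omega-\frac{\gamma g}{1-bg}.\tag{4}
$$

This is the Marchenko–Pastur theorem for finite $\alpha$, and the Bai–Yin semicircle law for $\alpha=\infty$, where $b=\kappa=0$ [13]. In the remaining cases $\nu=\delta_0$. Indeed, if $\gamma\to0$, the diagonal of $A$ has rank $o(N)$ and the rest has mean square Hilbert–Schmidt norm at most $\gamma N$. If $\alpha\to0$ and $\gamma\not\to0$, then $A$ is within $o(1)$ in norm of a matrix of rank at most $p=o(N)$.

Let $\mathbf a$ be a self-adjoint operator with law $\nu$, and let $\mathbf c$ be a standard circular operator free from it.

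**Lemma 1.** *The distribution of the singular values of $Y$ converges weakly in probability to the law $\sigma_\omega$ of $|\mathbf a+\sqrt t\,\mathbf c-\omega|$. Moreover, $\sigma_\omega([0,\eta])\le2\eta/\sqrt t$ for all $\eta>0$.*

*Proof.* Fix $\eta>0$. Let $G$ be the resolvent of $\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$ at $i\eta$, and let $T=\mathrm{Tr}\,G/2N$. Condition on the patterns and on the $c_{ii}$. The rows are then independent, and changing one of them changes $T$ by $O(1/N)$. The conditional variance of $T$ is therefore $O(1/N)$, and it suffices to find its conditional mean.

Replace the $X_{ij}$ one at a time by centered Gaussians of the same variance $tw_{ij}^2/N$. The third derivatives of $T$ are $O(1/N)$, so by Taylor's formula the total error is at most $CN^{-2}d^{-1/2}\sum|w_{ij}|^3$. This tends to zero in mean.

Next interpolate between these variances and the constant variance $t/N$. Put $W_{ij}=w_{ij}^2-1$ and $j'=N+j$. By Gaussian integration by parts, the derivative of the mean of $T$ along the interpolation is, up to sign, the mean of

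$$
\frac{t}{2N^2}\sum_{i,j}W_{ij}\left[(G^2)_{ii}G_{j'j'}+G_{ii}(G^2)_{j'j'}+(G^2)_{ij'}G_{ij'}+(G^2)_{j'i}G_{j'i}\right].
$$

This is $O(\|W\|/N)$. The first two sums are bilinear forms of $W$ in vectors of length $O(\sqrt N)$, and the last two are bounded by $\max|W_{ij}|\,\|G^2\|_{HS}\|G\|_{HS}$.

For $i\neq j$ we have $W_{ij}=\frac2p\sum_{\mu<\mu'}\xi_i^\mu\xi_i^{\mu'}\xi_j^\mu\xi_j^{\mu'}$, so $\mathbb E\,W_{12}W_{23}W_{34}W_{41}=\binom p2(2/p)^4$. Hence $\mathbb E\,\mathrm{Tr}\,W^4\le8N^4/p^2+CN^3$, and $\|W\|/N\to0$ in probability.

We may thus replace $X$ by an independent Gaussian matrix with variances $t/N$. In that case the limit is the free one, and by [14] the number $m=\int\eta(s^2+\eta^2)^{-1}d\sigma_\omega(s)$ satisfies

$$
m=\int\frac{(\eta+tm)\,d\nu(\lambda)}{|\omega-\lambda|^2+(\eta+tm)^2}.
$$

It follows that $m\le1/(tm)$, and $\sigma_\omega([0,\eta])\le2\eta m\le 2\eta/\sqrt t$. ∎

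We turn to the small singular values. From [4] we take the ideas of growing the matrix while following a product of singular values, and of using rows with a single nonzero entry in a given set. The new difficulty is that row $i$ and column $i$ contain the same $\xi_i$, so that a null vector might be concentrated where the weights of the next row vanish. We deal with this by adding the row and the column together, and by showing that approximate null vectors occupy a positive fraction of all sites. The latter uses a Vapnik–Chervonenkis argument in the spirit of [15].

Write $v_1^*\ge v_2^*\ge\cdots$ for the ordered moduli of the coordinates of a vector $v$, and put

$$
\ell_r=\ln(eNd/r),\qquad \chi_r=\exp(-9\ell_r^3).
$$

Given $\delta>0$, we call a matrix $B$ *$r$-spreading* if every $v$ with $\|Bv\|\le\chi_r\sqrt r\,v_r^*$ has more than $\delta N$ coordinates of modulus at least $\chi_rv_r^*$.

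**Lemma 2.** *There is $\delta>0$ with the following property. Let $N/2\le n\le N$, and let $B$ be the upper left $n\times n$ or $(n-1)\times n$ block of $Y$. For $1\le r\le\delta N$,*

$$
\mathbb P\Big(\sum|B_{ij}|\le Nd\ \text{ and $B$ is not $r$-spreading}\Big)\le C(e^{-cdr}+e^{-cN}).
$$

*Proof.* For $r\le s\le\delta N$ put $q=\lfloor s/\ln(eN/s)\rfloor$. There are at most $e^{2s}$ sets of at most $q$ indices. Call row $i$ *active* for a vector $v'$ if $|(Bv')_i|\ge1/(8\sqrt d)$. Let $\mathcal B_s$ be the event that there exist sets $S\subset S'$ of sizes $s$ and $s+q$, and a vector $v'$ supported in $S'$ with $|v'_j|\ge1$ on $S$, for which at most $q$ rows are active.

To bound $\mathbb P(\mathcal B_s)$, fix $S'$ and condition on the $\xi_j$ with $j\in S'$. The rows outside $S'$, restricted to the columns $S'$, are then independent and identically distributed, and there are at least $N/4$ of them. By the Paley–Zygmund inequality, $\mathbb P(|w_{ij}|\ge\frac12\mid\xi_j)\ge3/16$.

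Suppose first that $\gamma s\le1$. A row $i\notin S'$ is active if exactly one $j\in S'$ has $c_{ij}=1$, and this $j$ lies in $S$ and has $|w_{ij}|\ge\frac12$. This has probability at least $c\gamma s$. By Chernoff's bound, the probability of having at most $q$ such rows is at most $e^{-cds}$.

A row $i\in S$ with $c_{ij}=0$ for all $j\in S'$ is also active, since $(Bv')_i=-\omega v_i'$. So each inactive row in $S$ requires a further independent event of probability at most $2\gamma s$. The set $S$ consists of the indices of these inactive rows, at most $q$ other indices, and possibly the index $n$ of a missing row. Therefore

$$
\mathbb P(\mathcal B_s)\le2e^{4s}\sum_{a\le s}\binom Na(2\gamma s)^a\,e^{-cds}\le(Cd)^se^{-cds}\le e^{-cds/2}.
$$

Suppose now that $\gamma s>1$. The real or the imaginary part $\hat v$ of $v'$ has at least $s/2$ coordinates of modulus at least $\frac12$. Fix such a $\hat v$ and a row $i\notin S'$. With probability at least $1/16$ there are at least $s/16$ indices with $|w_{ij}\hat v_j|\ge\frac14$. Select $\lceil1/(16\gamma)\rceil$ of them. The events that none, and that exactly one, of the selected $c_{ij}$ equals one both have probability at least $c$. Whatever the other terms are, one of these two events forces $|\sum_jc_{ij}w_{ij}\hat v_j|\ge\frac18$. This inequality thus has probability at least some $c_1>0$ independent of $\delta$, and it makes the row active.

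The inequality defines a union of two half-spaces in dimension at most $2s$. As $\hat v$ varies, such unions cut out at most $\mathcal S=(eN/s)^{Cs}$ subsets from any $2N$ points. By the Vapnik–Chervonenkis inequality [16], their frequencies in $n'\le N$ independent trials are all within $\epsilon$ of their probabilities, except with probability $4\mathcal Se^{-n'\epsilon^2/8}$. With $\epsilon=c_1/2$, every admissible $v'$ then has at least $c_1N/8>q$ active rows. Summing over $S'$ and taking $\delta$ small gives

$$
\mathbb P(\mathcal B_s)\le(eN/s)^{Cs}e^{-cN}\le e^{-cN/2}.
$$

Assume that no $\mathcal B_s$ occurs and that $\sum|B_{ij}|\le Nd$. With $L=e^{3\ell_s}$, we claim that

$$
\|Bv\|\le\sqrt s\,v_s^*/L\quad\Longrightarrow\quad v^*_{s+q+1}\ge v_s^*/L.\tag{5}
$$

Otherwise normalize $v_s^*=1$ and let $v'$ be the restriction of $v$ to its $s+q$ largest coordinates. Then $\|B(v-v')\|_1\le Nd/L$. The number of active rows for $v'$ is therefore at most

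$$
256\,ds/L^2+16\,Nd^{3/2}/L\le s^2/N\le s/\ln(eN/s),
$$

so $\mathcal B_s$ occurs, a contradiction.

Iterate (5) starting from $s=r$. Each step multiplies $s$ by at least $1+1/\ell_r$, so $s$ exceeds $\delta N$ after at most $2\ell_r^2$ steps. The total loss in $v_s^*$ is at most a factor $e^{6\ell_r^3}$. Hence $\|Bv\|\le\chi_r\sqrt r\,v_r^*$ implies the hypothesis of (5) at every step, and $B$ is $r$-spreading. ∎

The condition $\sum|Y_{ij}|\le Nd$ holds with high probability, because the sum has mean $O(N\sqrt d)$. The lemma also applies to $Y^T$, which has the same law as $Y$. We combine it with the Kolmogorov–Rogozin inequality [17] in the following form. If the $c_j$ are independent Bernoulli variables of mean $\gamma$, and at least $\delta N/2$ of the complex numbers $a_j$ have modulus at least $a$, then

$$
\sup_{z\in\mathbb C}\ \mathbb P\Big(\Big|\sum c_ja_j-z\Big|\le a/4\Big)\le C/\sqrt d .\tag{6}
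$$

**Lemma 3.** *With high probability, $s_N(Y)\ge\exp(-C\ln^3N)$.*

*Proof.* Put $\chi=\chi_1/\sqrt N$. Suppose that $s_N(Y)\le\chi^3$ and that $Y^T$ is $1$-spreading. The last left singular vector then has more than $\delta N$ coordinates of modulus at least $\chi$. Each corresponding row is within $\chi^2$ of the span of the others. By permutation symmetry and Markov's inequality, it suffices to show that the last row has this property with probability $o(1)$.

Let $v$ be a unit null vector of the first $N-1$ rows, chosen as a function of these rows. With high probability it has more than $\delta N$ coordinates of modulus at least $\chi$. Given $\xi_N$, the $w_{Nj}$ with $j<N$ are independent and asymptotically normal. So, for a small constant $\theta_1$, at most $\delta N/2$ of all the $w_{Nj}$ have modulus below $\theta_1$, with high probability.

Condition on all the patterns and on the first $N-1$ rows. By (6), $|\sum_jY_{Nj}v_j|>\theta_1\chi/(4\sqrt d)>\chi^2$ except with probability $C/\sqrt d$. The left side is a lower bound for the distance in question. ∎

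Let $B_n$ be the upper left $n\times n$ block of $Y$, and let $\Pi_k=s_1\cdots s_k$. The product $\Pi_k$ cannot decrease when rows or columns are added. For $\sqrt N\le h=N-n\le N/2$, put $m=\lfloor h/5\rfloor$ and $r=\lceil m/4\rceil$. Call $B_n$ *bad* if $m<N/\sqrt d$ and one of $B_n,B_n^T$ is not $r$-spreading. By Lemma 2, with high probability no $B_n$ is bad.

**Lemma 4.** *Condition on the $\xi_i$ and $c_{ij}$ with $i,j\le n$. If $B_n$ is not bad and $k\le n-h/2$, then with probability at least $0.9$,*

$$
\Pi_{k+2}(B_{n+1})\ge\Pi_k(B_n)\exp[-C\ln^3(eN/h)].\tag{7}
$$

*Proof.* Divide the last $2m$ singular value indices of $B_n$, all of which exceed $k+1$, into two groups of size $m$. Let $P$ project on the left singular vectors of the first group, and $P'$ on the right singular vectors of the second. Let $f,f'\in\mathbb R^n$ be the new column and the new row.

Compress $B_{n+1}$ on the left to the top $k$ left singular vectors of $B_n$, the direction of $Pf$, and the new coordinate. Do the same on the right with $P'f'$. The result has the form

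$$
\begin{pmatrix}\mathrm{diag}(s_1,\dots,s_k)&0&*\\0&0&\|Pf\|\\ *&\|P'f'\|&*\end{pmatrix}.
$$

Hence $\Pi_{k+2}(B_{n+1})\ge\Pi_k(B_n)\|Pf\|\,\|P'f'\|$. Both projections are independent of $\xi_{n+1}$, so the two factors can be bounded separately. We treat $\|Pf\|$, with failure probability below $0.05$; the other factor is the same.

Call $j\le n$ *regular* if $\theta\le|w_{j,n+1}|\le1/\theta$. Choose the constant $\theta$ so that each $j$ is regular with conditional probability at least $0.999$.

Suppose that $m\ge N/\sqrt d$. By Markov's inequality, the sum of $P_{jj}$ over regular $j$ is at least $m/2$ with probability at least $0.998$. Condition on such a $\xi_{n+1}$ and on the $c_{j,n+1}$ with $j$ not regular. Then $\mathbb E\|Pf\|^2\ge t\theta^2m/2N$. A convex function of independent $[0,1]$-valued variables has variance at most its squared Lipschitz constant [18], so

$$
\mathrm{Var}\|Pf\|\le1/(\theta^2d)=o(m/N).
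$$

Thus $\|Pf\|\ge c\sqrt{m/N}$ except with probability $0.002+o(1)$, which suffices.

Suppose that $m<N/\sqrt d$, so that $\ell_r\le C\ln(eN/h)$. If $s_{k+2}(B_n)>\chi_r^2$, then already $\Pi_{k+2}(B_n)\ge\chi_r^4\,\Pi_k(B_n)$, and (7) holds. Otherwise let $v$ be an auxiliary standard complex Gaussian vector in the range of $P$. At least $m/2$ indices have $P_{jj}\ge m/2N$. By Markov's inequality, with probability $1-O(1/d)$,

$$
v_r^*\ge\sqrt{\frac{m}{2Nd}}\ge e^{-\ell_r},\qquad\|v\|\le\sqrt{md},\qquad|\langle f,v\rangle|\le\sqrt d\,\|Pf\| .
$$

The first two inequalities give $\|B_n^T\bar v\|\le\chi_r^2\sqrt{md}\le\chi_r\sqrt r\,v_r^*$. So $v$ has more than $\delta N$ coordinates of modulus at least $\chi_re^{-\ell_r}$. Since $v$ is independent of $\xi_{n+1}$, at least half of these are regular with probability at least $0.998$. Applying (6) to $\langle f,v\rangle$ gives

$$
\|Pf\|\ge\theta\chi_re^{-\ell_r}/(4d)\ge\chi_r^2,
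$$

except with total probability $0.002+o(1)$. ∎

We can now compute the potential. Fix a small $\varepsilon>0$, and put $H=2\lfloor\varepsilon N/2\rfloor$ and $n_0=N-H$. Starting from $k_{n_0}=N-3H/2$, we define integers $k_n$ together with

$$
Z_n=n-k_n-(N-n)/2 .
$$

Set $k_{n+1}=k_n+2$ if $Z_n\ge0$ and either (7) holds with $k=k_n$ or $B_n$ is bad. Otherwise set $k_{n+1}=k_n$.

Then $Z_{n_0}=0$, and the increments of $Z_n$ are $-1/2$ or $3/2$. When $Z_n\ge0$, the first value has conditional probability at least $0.9$. Since $0.9e^{-1/2}+0.1e^{3/2}<1$, we get $\mathbb Ee^{Z_{n+1}}\le\mathbb Ee^{Z_n}+e^{3/2}$. At $n=N-\lceil\sqrt N\rceil$ we therefore have $Z_n\le\sqrt N$, and hence $N-k_n\le3\sqrt N$, with high probability.

Multiply the inequalities (7) for the steps at which $k_n$ increased, and use Lemma 3 for the remaining $N-k_n$ singular values of $Y$. With high probability,

$$
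\ln|\det Y|\ge\ln\Pi_{k_{n_0}}(B_{n_0})-CN\varepsilon\ln^3(1/\varepsilon)-C\sqrt N\ln^3N .
$$

For $j\le N-3H$, interlacing gives $s_j(B_{n_0})\ge s_{j+2H}(Y)$. The other $3H/2$ factors of $\Pi_{k_{n_0}}(B_{n_0})$ exceed $c\varepsilon$ with high probability. Indeed, $B_{n_0}$ is $\sqrt{n_0/N}$ times a shifted matrix of the same ensemble, so by Lemma 1 fewer than $H/2$ of its singular values lie below $c\varepsilon$. Consequently, for every $\eta>0$, with high probability

$$
\frac1N\sum_{2H<j\le N-H}\ln s_j(Y)-C\varepsilon\ln^3\frac1\varepsilon\ \le\ \frac1N\ln|\det Y|\ \le\ \frac1{2N}\sum_j\ln\big(s_j(Y)^2+\eta^2\big).\tag{8}
$$

Both sums converge by Lemma 1; in the second, the large singular values are controlled by the Hilbert–Schmidt bound. Lemma 1 also shows that $\ln s$ is $\sigma_\omega$-integrable. Letting $\varepsilon,\eta\to0$, we obtain

$$
\Phi_N(\omega)\longrightarrow-2\int\ln s\,d\sigma_\omega(s)\qquad\text{in probability}.\tag{9}
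$$

The right side is by definition the potential of the Brown measure of $\mathbf a+\sqrt t\,\mathbf c$. This measure was computed for every compactly supported $\nu$ by Ho and Zhong [19], after earlier work in [20]. Put

$$
\Theta(\omega)=t\int\frac{d\nu(\lambda)}{|\omega-\lambda|^2},\qquad y_0(x)=\inf\{y>0:\Theta(x+iy)\le1\}.\tag{10}
$$

Their theorem states that the support is the closure of $\{\Theta>1\}=\{|y|<y_0(x)\}$, and that the density there is

$$
\rho(x+iy)=\frac{\psi'(x)}{2\pi t}\le\frac1{\pi t},\qquad\psi(x)=x+t\,\mathrm{Re}\,g\big(x+iy_0(x)\big).\tag{11}
$$

The case $t\to0$ is simpler. By Kahan's inequality [21], the eigenvalues of a Hermitian $A$ and of an arbitrary $A+X$ can be matched so that the squared distances sum to at most $2\|X\|_{HS}^2$. Here $\mathbb E\|X\|_{HS}^2\le tN$. We have proved our first result.

**Theorem 1.** *Under (H), the eigenvalue distribution of $J/\sqrt{\alpha\gamma}$ converges weakly in probability. For $\gamma<1$ the limit has the density (11) in the region $|y|<y_0(x)$ and vanishes outside. For $\gamma=1$ the limit is $\nu$.*

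When $\nu=\delta_0$, the density (11) is uniform in the circle of radius $\sqrt t$. So the circular law predicted in [11] holds along every sequence satisfying (H) with $\gamma\to0$, however slowly $\gamma N$ diverges.

We now make the solution explicit for $\kappa=0$, $0<\gamma<1$ and $\alpha>0$. Write $\Sigma$ for the limiting support. Equation (4) becomes

$$
g=1/u,\qquad \omega=u+\frac{\gamma}{u-b}.
$$

The second relation maps $|u-b|>\sqrt\gamma$ conformally onto the complement of $[b-2\sqrt\gamma,\,b+2\sqrt\gamma]$. The law $\nu$ is supported on this interval, together with an atom at the image $-\gamma/b$ of $u=0$ when $\alpha<1$.

On $\mathrm{supp}\,\nu$ we have $\Theta=\infty$, including at the edges, where the density of $\nu$ vanishes no faster than a square root. Elsewhere $\Theta$ is strictly subharmonic and so has no local maximum. The complement of $\Sigma$ is therefore exactly $\{\Theta<1\}$. Off the real axis, and on it by continuity,

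$$
\Theta=-t\,\frac{\mathrm{Im}\,g}{\mathrm{Im}\,\omega}=\frac{t/|u|^2}{1-\gamma/|u-b|^2}.
$$

It follows that

$$
\mathbb C\setminus\Sigma=\Big\{u+\frac\gamma{u-b}\ :\ F(u)<1\Big\},\qquad F(u)=\frac{1-\gamma}{|u|^2}+\frac\gamma{|u-b|^2}.\tag{12}
$$

On the curve $F=1$ put $s=\gamma/|u-b|^2$, so that $|u|^2=t/(1-s)$. Then $\omega=u+s(\bar u-b)$ and $\psi=2\,\mathrm{Re}\,u-sb$.

For $\alpha=\infty$ we have $b=0$, $s=\gamma$ and $\psi=2x/(1+\gamma)$. The limit is uniform in the ellipse with semi-axes $1\pm\gamma$. This is the law of [1] with correlation $\tau=\gamma$.

For finite $\alpha$ we use $2b\,\mathrm{Re}\,u=b^2+t/(1-s)-\gamma/s$ and find

$$
\begin{aligned}
x&=\frac1{2b}\Big[b^2(1-s)+\frac{2t}{1-s}-\frac\gamma s-1\Big],\\
y_0^2&=t(1-s)-\frac1{4b^2}\Big[t+(1-s)\Big(b^2-\frac\gamma s\Big)\Big]^2,\\
\rho&=\frac1{\pi t}\;\frac{t(1-s)^{-2}+\gamma s^{-2}-b^2}{2t(1-s)^{-2}+\gamma s^{-2}-b^2}.
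\end{aligned}\tag{13}
$$

Here $s$ runs over the points of $(0,1)$ where the expression for $y_0^2$ is positive.

This density is not constant, and the boundary is not an ellipse. For an ellipse, $y_0^2$ would be a quadratic polynomial in $x$, identically in $s$. But as $s\to1$, the rational function $x$ diverges while $y_0^2$ stays bounded.

The elliptic law also fails for $\kappa=1$ with $0<\gamma<1$ and $\alpha>0$. Since $\mathbf a+\sqrt t\,\mathbf c$ and $\mathbf a$ have the same moments, the Green function of the limit equals $g$ near infinity. For a uniform ellipse it would satisfy $\omega=1/g+a_0+a_1g$ with constants $a_0,a_1$. Then $u$ in (4) would be a rational function of $g$. This is impossible, because $g$ is a rational function of $u$ of degree two.

Returning to $\kappa=0$, the support need not be connected. Its vertical sections are intervals centered on the real axis, so its components are determined by the real solutions of $F(u)<1$. The function $F$ is monotone on each side of $[0,b]$. On $(0,b)$ it is convex, with minimum $(\gamma^{1/3}+t^{1/3})^3/b^2$. Hence, for $\alpha>0$, the support has two components if

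$$
\alpha<\alpha_c(\gamma)=\frac{\gamma}{\big[\gamma^{1/3}+(1-\gamma)^{1/3}\big]^3},\tag{14}
$$

and one otherwise. The gap is the image of a subinterval of $(0,b-\sqrt\gamma)$, so it separates the atom of $\nu$ from its continuous part.

Theorem 1 still allows $o(N)$ eigenvalues outside $\Sigma$, and a single one can make a network unstable. We now exclude them for $\kappa=0$, $0<\alpha<\infty$ and any limit $\gamma\in[0,1]$. In all these cases $\mathrm{supp}\,\nu\subset\Sigma$, and $\Theta<1$ outside $\Sigma$.

Since $\|X\|$ need not be bounded when $d$ grows slowly, we work with a characteristic polynomial, as in [8, 9]. With $R=(\omega-A)^{-1}$,

$$
D(\omega,\zeta)=\frac{\det(\omega-A-\zeta X)}{\det(\omega-A)}=\sum_{k\ge0}(-\zeta)^ke_k=\exp\Big(-\sum_{k\ge1}\frac{\zeta^k\tau_k}k\Big).\tag{15}
$$

Here $e_k$ is the sum of the principal $k\times k$ minors of $RX$, and $\tau_k=\mathrm{Tr}(RX)^k$. The last equality holds near $\zeta=0$. The main task is to bound $e_k$ uniformly in $k$, although $R$ and the variances of $X$ depend on the same patterns.

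Fix $\varepsilon>0$, let $\mathcal D=\{\omega:\mathrm{dist}(\omega,\Sigma)\ge\varepsilon/2\}$, and choose $\sup_{\mathcal D}\Theta<\vartheta<\vartheta_1<1$. Constants are now uniform in $\omega\in\mathcal D$.

For an index set $K$ of fixed size, a prime denotes removal of the sites in $K$. Let $\mathcal E_K$ be the event that $\|\Xi'\|^2\le C_0p$ and that the spectrum of $A'$ lies within $\varepsilon/4$ of $\mathrm{supp}\,\nu$. The extreme singular values of a sign matrix of these proportions lie outside the Marchenko–Pastur edges by a fixed multiple of $\sqrt N$ only with exponentially small probability [22]. Hence $\mathbb P(\mathcal E_K^c)\le Ce^{-cN}$ for a suitable $C_0$.

Let $\mathcal E$ be the part of $\mathcal E_\emptyset$ on which $t\|R\|_{HS}^2/N\le\vartheta$ throughout $\mathcal D$. Convergence to $\nu$ and equicontinuity in $\omega$ give $\mathbb P(\mathcal E)\to1$. On $\mathcal E$ we have $\|R\|\le C$. Moreover, for $i\ne j$ and all $m\ge2$,

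$$
\mathbb E\big[|R_{ij}|^m;\mathcal E\big]^{1/m}\le C\sqrt{m/N}.\tag{16}
$$

To see this, take $K=\{i\}$. On $\mathcal E\cap\mathcal E_K$, Schur's formula gives $R_{ij}=R_{ii}\,\frac bN\,(\xi_i^T\Xi'^TR')_j$. The factor multiplying $R_{ii}$ is a linear form in $\xi_i$, whose coefficient vector is independent of $\xi_i$ and has length $O(N^{-1/2})$. Khintchine's inequality gives (16) on this event. The event $\mathcal E\setminus\mathcal E_K$ contributes at most $Ce^{-cN/m}\le C\sqrt{m/N}$.

**Lemma 5.** *$\mathbb E[|e_k|^2;\mathcal E]\le C\vartheta_1^k$, with $C$ independent of $k$ and $N$.*

*Proof.* By the Cauchy–Binet formula, $e_k=\sum\det R_{VU}\det X_{UV}$, summed over index sets $U,V$ of size $k$. Given the patterns, distinct monomials in the $X_{ij}$ in this sum are orthogonal. The average over the $c_{ij}$ is therefore

$$
\mathbb E_c|e_k|^2=\Big(\frac tN\Big)^k\sum_{U,V}|\det R_{VU}|^2\ \mathrm{per}\,(w_{ij}^2)_{i\in U,\,j\in V}.\tag{17}
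$$

Bregman's theorem bounds the permanent of a $0$–$1$ matrix with positive row sums $n_i$ by $\prod(n_i!)^{1/n_i}$. As observed by Soules, it extends to nonnegative matrices by writing each row as an integral of the indicators of its level sets [23]. Fix $\epsilon>0$ with $(1+2\epsilon)\vartheta\le\vartheta_1$. Using $(n!)^{1/n}\le[(1+\epsilon)n+C_\epsilon]/e$, the arithmetic–geometric mean inequality and $(k/e)^k\le k!$, we find that the permanent in (17) is at most $k!\,\Lambda^k$, where

$$
\Lambda=\Lambda_{UV}=\frac1{k^2}\sum_{i\in U}\Big[(1+\epsilon)\sum_{j\in V}w_{ij}^2+C_\epsilon\max_{j\in V}w_{ij}^2\Big].
$$

The sum $\sum|\det R_{VU}|^2$ is the $k$th elementary symmetric function of the $s_j(R)^2$, so it is at most $\|R\|_{HS}^{2k}/k!$. On $\mathcal E$, the terms of (17) with $\Lambda\le1+2\epsilon$ thus contribute at most $\vartheta_1^k$.

For the other terms we need the tail of $\Lambda$. Put

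$$
S^<=\sum_{i\in U}\ \sum_{j\in V,\,j<i}(w_{ij}^2-1),\qquad T^<=\sum_{i\in U}\ \max_{j\in V,\,j<i}w_{ij}^2,
$$

where an empty maximum is zero. Reveal $\xi_1,\xi_2,\dots$ in order. The $i$th term of $S^<$ is $\xi_i^TQ_i\xi_i-\mathrm{Tr}\,Q_i$, where $Q_i=p^{-1}\sum_{j\in V,\,j<i}\xi_j\xi_j^T$. The event $\|Q_i\|\le C_0$ is determined by the past and contains $\mathcal E$. On it, $\|Q_i\|^2_{HS}\le C_0k$.

By the Hanson–Wright bound [24], the conditional exponential moment of this term is then at most $e^{C\lambda^2k}$ for small $\lambda$. Hence $\mathbb E[e^{\lambda S^<};\mathcal E]\le e^{C\lambda^2k^2}$. Likewise, $\mathbb E[e^{w_{ij}^2/4}\mid\xi_j]\le2$ gives $\mathbb Ee^{T^</4}\le(2k)^k$. The terms with $j>i$ are treated in the reverse order. Hölder's inequality now gives, for small $\lambda>0$,

$$
\mathbb E\big[e^{\lambda k^2(\Lambda-1-\epsilon)};\mathcal E\big]\le(2k)^ke^{C\lambda^2k^2}.
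$$

Choosing $C\lambda\le\epsilon/2$, we get $\mathbb P(\Lambda>1+2\epsilon+z,\ \mathcal E)\le(2k)^ke^{-\lambda k^2(\epsilon/2+z)}$ for $z\ge0$. Consequently

$$
\mathbb E\big[\Lambda^{2k};\ \Lambda>1+2\epsilon,\ \mathcal E\big]\le Ce^{-ck^2}.\tag{18}
$$

If $|V\setminus U|=l$, each term of $\det R_{VU}$ has at least $l$ off-diagonal factors. By (16) and Hölder's inequality,

$$
\mathbb E\big[|\det R_{VU}|^4;\mathcal E\big]^{1/2}\le k!^2(Ck)^kN^{-l}.
$$

There are at most $\binom Nk\binom klN^l$ such pairs $U,V$. By (18) and the Cauchy–Schwarz inequality, the terms of (17) with $\Lambda>1+2\epsilon$ have total mean at most $(Ck)^{3k}e^{-ck^2/2}\le C\vartheta_1^k$. ∎

**Lemma 6.** *For each fixed $k$, $\mathbb E[|\tau_k|^2;\mathcal E]$ is bounded uniformly in $N$ and $\omega\in\mathcal D$. For $k\ge5$ and fixed $\omega\in\mathcal D$, its upper limit is at most $(k+1)\vartheta^k$.*

*Proof.* We first find the joint law of finitely many entries. For a fixed index set $K$, Schur's formula gives

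$$
(R_{KK})^{-1}=\omega+\alpha b-\frac1N\,\Xi_KQ\,\Xi_K^T,\qquad Q=b+\frac{b^2}N\,\Xi'^TR'\,\Xi' ,
$$

where $\Xi_K$ consists of the rows in $K$. The matrix $Q$ is independent of $\Xi_K$ and has bounded norm on $\mathcal E_K$. The normalized traces of $Q$, $Q^2$ and $Q\bar Q$ converge in probability, since up to additive constants they are linear statistics of the eigenvalues of $A'$.

Each $\xi_i^TQ\xi_j$ fluctuates by $O(\sqrt N)$ around $\delta_{ij}\mathrm{Tr}\,Q$, and $\|R_{KK}\|\le C$. Expanding the inverse, we find that $R_{ii}$ tends in probability to a constant, which is $g$ by symmetry, and that

$$
\sqrt N\,R_{ij}-g^2\,\xi_i^TQ\xi_j/\sqrt N\to0\qquad(i\neq j)
$$

in probability.

Reveal the $\xi_j$, $j\in K$, in order. The variables $\xi_i^TQ\xi_j/\sqrt N$ and $w_{ij}$ with $i<j$ are linear forms in $\xi_j$. With high probability their coefficients are $O(\sqrt{\ln N/N})$. Their conditional covariances converge to constants, which vanish for different $i$. By Lindeberg's theorem, the pairs $(\sqrt NR_{ij},w_{ij})$, $i<j$, converge to independent copies of a centered Gaussian pair $(\Gamma,w)$ with $\mathbb Ew^2=1$.

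By (16), all joint moments on $\mathcal E$ converge as well. Permutation symmetry and the definition of $\mathcal E$ then give

$$
t\big(|g|^2+\mathbb E|\Gamma|^2\big)=\lim\ \mathbb E\big[t\|R\|_{HS}^2/N;\mathcal E\big]\le\vartheta .\tag{19}
$$

Now expand $|\tau_k|^2$ as a sum over two closed walks, each alternating $k$ directed *edges* $X_{ij}$ with $k$ *steps* $R_{ji'}$. After averaging over the $c_{ij}$, only terms in which every edge occurs at least twice remain. Group the terms according to which indices coincide.

Consider a class with $n_v$ distinct sites, $n_e\le k$ distinct edges and $n_o$ off-diagonal steps. Since $|\mathbb E(c_{ij}-\gamma)^m|\le\gamma t$ for $m\ge2$, the bound (16) shows that it contributes

$$
O\big(N^{\,n_v-n_e-n_o/2}\,d^{\,n_e-k}\big).
$$

Give each site a weight $\frac12$ for each distinct edge touching it, and $\frac14$ for each end of an off-diagonal step at it. The weights add up to $n_e+n_o/2$. Because $X_{ii}=0$, a site touching only one distinct edge carries an off-diagonal step at each of the occurrences of that edge, of which there are at least two. So every site has weight at least one, and $n_v\le n_e+n_o/2$. This proves the uniform bound.

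A class survives in the limit only if $n_e=k$ and every weight equals one. Each site then has either one edge and two off-diagonal ends, or one incoming edge, one outgoing edge and only diagonal steps. All the $w_{ij}$ appear in even powers. By the symmetry of $(\Gamma,w)$, each unordered pair of sites must therefore carry an even number of steps. It follows that both occurrences of any edge are followed by the same edge.

There are thus two possibilities. Either both walks go once around the same cycle of $k$ edges, with one of $k$ relative shifts, or each goes twice around its own cycle of $k/2$ edges. For $k\ge5$ these cycles have at least three edges, so their different links use different pairs of sites and the limiting moments factorize. Summing over which steps are diagonal, the limit is

$$
k\,t^k\big(|g|^2+\mathbb E|\Gamma|^2\big)^k+\mathbf 1_{k\text{ even}}\ t^k\,\big|g^2+\mathbb E\Gamma^2\big|^k .
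$$

By (19) this is at most $(k+1)\vartheta^k$. ∎

**Theorem 2.** *Assume (H) with $\kappa=0$ and $0<\alpha<\infty$. The spectrum of $J/\sqrt{\alpha\gamma}$ converges in probability to $\Sigma$ in the Hausdorff distance. If $\alpha<\alpha_c(\gamma)$, then with high probability exactly $p$ eigenvalues lie near the right component of $\Sigma$ and exactly $N-p$ near the left one.*

*Proof.* Let $\|\cdot\|_\infty$ denote the supremum over $\mathrm{dist}(\omega,\Sigma)\ge\varepsilon$. On $\mathcal E$, the functions $e_k$ and $\tau_k$ with $k\ge1$ are analytic on $\mathcal D$ and vanish at infinity. By the maximum principle and the mean value inequality, their squared suprema are bounded by a constant times the integrals of their squared moduli over a fixed bounded part of $\mathcal D$. Lemmas 5 and 6 and Fatou's lemma give

$$
\mathbb E[\|e_k\|_\infty^2;\mathcal E]\le C\vartheta_1^k,\qquad\limsup_N\ \mathbb E[\|\tau_k\|_\infty^2;\mathcal E]\le C\vartheta_1^k .
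$$

Fix $1<\beta<\vartheta_1^{-1/2}$. For any $L$ and $m$, Markov's inequality shows that

$$
\sum_{k\ge0}\beta^k\|e_k\|_\infty\le L,\qquad\sum_{k=1}^m\beta^k\|\tau_k\|_\infty\le L,
$$

except with probability $C/L+o(1)$, where $C$ does not depend on $m$.

On this event compare $D$ with $D_m=\exp(-\sum_{k\le m}\zeta^k\tau_k/k)$. Their Taylor series in $\zeta$ agree to order $m$. For $|\zeta|\le\beta$ we have $|D|\le L$ and $e^{-L}\le|D_m|\le e^L$. By Schwarz's lemma,

$$
|D-D_m|\le(L+e^L)\,\beta^{-m}\qquad(|\zeta|\le1).
$$

For large $m$ this is less than $e^{-L}$, so $D$ does not vanish.

Since $L$ is arbitrary, with high probability none of the matrices $A+\zeta X$, $0\le\zeta\le1$, has an eigenvalue at distance $\varepsilon$ or more from $\Sigma$. Theorem 1 supplies eigenvalues near every point of $\Sigma$, which proves the Hausdorff convergence.

By continuity in $\zeta$, the number of eigenvalues near each component is the same for $M$ as for $A$. When $\alpha<\alpha_c\le1$, with high probability $A$ has $N-p$ eigenvalues at $-\alpha b$ and $p$ eigenvalues near the continuous part of $\nu$ [22]. ∎

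In particular, the spectral radius of $J$ is asymptotic to $\sqrt{\alpha\gamma}$ when $\gamma\to0$. For $0<\gamma<1$, the largest real part of an eigenvalue of $J$ tends to

$$
\sqrt{\alpha\gamma}\,\Big(u_++\frac{\gamma}{u_+-b}\Big),
$$

where $u_+$ is the unique root of $F(u)=1$ in $(b,\infty)$.

The condition $d\to\infty$ cannot be removed from Theorem 1. The number of rows in which all $c_{ij}$ vanish is binomial with parameters $N$ and $(1-\gamma)^N$. If $d$ stays bounded, a fraction at least $e^{-d}-o(1)$ of the eigenvalues is therefore exactly zero, whereas (11) has no atom. Empty rows are one source of the peak at the origin reported in [11], where $d$ ranged from about 5 to about 20. The bound in (11) confirms that no mass concentrates there when $N\to\infty$ at fixed $0<\gamma<1$.

In conclusion, we have obtained the eigenvalue distribution of asymmetrically diluted Hopfield matrices over the whole range of diverging connectivity. The circular law is exact at strong dilution. At intermediate dilution and finite positive load the law is not elliptic. Without self-couplings it is given by (13), its support splits below the load (14), and that support captures every eigenvalue. We have not treated bounded connectivity, a bounded number of patterns, or the extreme eigenvalues in the presence of self-couplings.

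**References**

[1] H.-J. Sommers, A. Crisanti, H. Sompolinsky and Y. Stein, Phys. Rev. Lett. **60**, 1895 (1988).

[2] T. Tao and V. Vu, with an appendix by M. Krishnapur, Ann. Probab. **38**, 2023 (2010).

[3] M. Rudelson and K. Tikhomirov, Geom. Funct. Anal. **29**, 561 (2019).

[4] A. Sah, J. Sahasrabudhe and M. Sawhney, *The sparse circular law, revisited*, arXiv:2310.17600.

[5] N. Cook, W. Hachem, J. Najim and D. Renfrew, Electron. J. Probab. **23**, no. 110 (2018).

[6] Y. Han and Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.

[7] C. Bordenave and M. Capitaine, Comm. Pure Appl. Math. **69**, 2131 (2016).

[8] C. Bordenave, D. Chafaï and D. García-Zelada, Probab. Theory Relat. Fields **182**, 1163 (2022).

[9] S. Coste, arXiv:2106.00593; Y. Han, arXiv:2407.21543; W. Hachem and M. Louvaris, *On the spectral radius and the characteristic polynomial of a random matrix with independent elements and a variance profile*, preprint (2025).

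[10] B. Derrida, E. Gardner and A. Zippelius, Europhys. Lett. **4**, 167 (1987).

[11] D. A. Stariolo, E. M. F. Curado and F. A. Tamarit, *Distribution of eigenvalues of ensembles of asymmetrically diluted Hopfield matrices*, arXiv:cond-mat/9501070.

[12] H. Sompolinsky, Phys. Rev. A **34**, 2571 (1986).

[13] V. A. Marchenko and L. A. Pastur, Math. USSR Sb. **1**, 457 (1967); Z. D. Bai and Y. Q. Yin, Ann. Probab. **16**, 863 (1988).

[14] R. B. Dozier and J. W. Silverstein, J. Multivariate Anal. **98**, 678 (2007); for the identification with the free model, D. Voiculescu, Invent. Math. **104**, 201 (1991).

[15] V. Koltchinskii and S. Mendelson, Int. Math. Res. Not. **2015**, 12991 (2015).

[16] V. N. Vapnik and A. Ya. Chervonenkis, Theory Probab. Appl. **16**, 264 (1971).

[17] B. A. Rogozin, Theory Probab. Appl. **6**, 94 (1961).

[18] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chapter 3.

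[19] C.-W. Ho and P. Zhong, J. Eur. Math. Soc. **25**, 2163 (2023), arXiv:1908.08150.

[20] B. Khoruzhenko, J. Phys. A **29**, L165 (1996); P. Biane and F. Lehner, Colloq. Math. **90**, 181 (2001).

[21] W. Kahan, Proc. Amer. Math. Soc. **48**, 11 (1975).

[22] O. N. Feldheim and S. Sodin, Geom. Funct. Anal. **20**, 88 (2010).

[23] L. M. Bregman, Soviet Math. Dokl. **14**, 945 (1973); G. W. Soules, Linear Multilinear Algebra **51**, 319 (2003).

[24] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).
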